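\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{obs}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\HH}{{\rm H}}
\newcommand{\MAX}{\mathrm{MAX}}
\newcommand{\umax}{u_{\mathrm{max}}}

\title[Sharp comparison on arbitrary ring-shaped domains]{On the Serrin problem for ring-shaped domains:\\ the unconditional comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

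\begin{document}

\begin{abstract}
We prove a sharp and rigid inequality between the wall shear stresses on the two boundary components of an arbitrary ring-shaped domain. This removes both hypotheses from a theorem of Agostiniani, Bernardini, Borghini and Mazzieri. In dimension $n\ge3$ we show that every pair of stresses allowed by the inequality occurs, and in particular that the upper bound they expected for the outer stress is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$ and let $\Om\subset\R^n$ be a \emph{ring-shaped domain}: a bounded domain whose boundary is smooth and has two components, an inner one $\Gamma_1$ and an outer one $\Gamma_2$. This work concerns the size of $|\nabla u|$ on these two components, where
\begin{equation}\label{pb}
\begin{cases}
\Delta u=-n\qquad&\text{in }\Om,\\
u=0&\text{on }\partial\Om.
\end{cases}
\end{equation}

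By Serrin's theorem \cite{Serrin}, $|\nabla u|$ can be constant on the whole boundary of a bounded domain only if the domain is a ball. Reichel \cite{Reichel} and Sirakov \cite{Sirakov} extended the moving plane method to rings, in situations where the solution turns out to be radially monotone. The radial solutions to \eqref{pb} are not monotone, and for them the picture is different. Already in the plane there are non-radial solutions with $|\nabla u|$ constant on each boundary component \cite{ABM}; see also \cite{KS,CFM}.

Agostiniani, Borghini and Mazzieri \cite{ABM} characterized the planar radial solutions by a comparison technique, related to their work with Chru\'sciel on static metrics \cite{BM,BCM}. With Bernardini, they extended it to every dimension in \cite{ABBM}. Further developments are in \cite{Bor,EM,AB}. The comparison between the two boundary components in \cite{ABM,ABBM} takes place along a hypersurface of maximum points of $u$. It therefore has to assume that such a hypersurface exists, and it also needs an upper bound for $|\nabla u|$ on $\Gamma_2$. Our aim is to dispense with both assumptions.

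We first fix the notation. The function $u$ is positive and real analytic in $\Om$. We write $\umax$ for its maximum and $\MAX(u)$ for the set where it is attained. The following notion comes from \cite{ABM,ABBM}.

\begin{definition}[Normalized Wall Shear Stress]
For $j=1,2$, the NWSS of $u$ on $\Gamma_j$ is
\[
\tau(u,\Gamma_j):=\frac{\max_{\Gamma_j}|\nabla u|}{\sqrt{2\umax}}.
\]
\end{definition}

\textbf{Ring-shaped model solutions.} For $\rho>0$ let
\begin{equation}\label{V}
V_\rho(r):=\int_\rho^r\big(s-\rho^ns^{1-n}\big)\,ds=\frac{r^2}{2}+\rho^nG(r)+c_\rho,
\end{equation}
where $c_\rho$ is a constant, $G(r)=r^{2-n}/(n-2)$ if $n\ge3$, and $G(r)=-\log r$ if $n=2$. For $M>0$ the equation $V_\rho=M$ has two roots $r_1(\rho,M)<\rho<r_2(\rho,M)$. The \emph{model solutions} are the functions $M-V_\rho(|x-x_0|)$ on the annuli $\{r_1<|x-x_0|<r_2\}$. Their boundary gradients are
\[
g_j(\rho,M):=|V_\rho'(r_j)|=\sqrt{2M}\,\tau_j(R),\qquad R:=\frac{\rho}{\sqrt{2M}}\in(0,+\infty),
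\]
where $\tau_j$ depends only on $R$ by scaling. We call $R$ the \emph{core radius}. It is an increasing function of the parameter with this name in \cite{ABM,ABBM}, so inequalities between core radii have the same meaning here and there.

The function $2V_\rho V_\rho''-(V'_\rho)^2$ vanishes at $\rho$, and its derivative $2V_\rho V_\rho'''$ is negative elsewhere. Hence $(V_\rho')^2/(2V_\rho)$ has negative derivative for $r\ne\rho$. It decreases from $+\infty$ to $1$ and equals $n$ at $r=\rho$. As $R$ increases, the ratios $r_j/\rho$ tend monotonically to $1$. Thus $\tau_1$ is a decreasing bijection onto $(\sqrt n,+\infty)$ and $\tau_2$ is an increasing bijection onto $(1,\sqrt n)$. The pairs of stresses of the model solutions form the graph of the decreasing function
\[
\Theta:=\tau_2\circ\tau_1^{-1}:(\sqrt n,+\infty)\longrightarrow(1,\sqrt n).
\]

\begin{definition}[Expected core radius \cite{ABM,ABBM}]
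With the conventions $\tau_2(0)=1$ and $\tau_1(+\infty)=\sqrt n$, set $R_j:=\tau_2^{-1}(\tau(u,\Gamma_j))$ if $1\le\tau(u,\Gamma_j)<\sqrt n$, and $R_j:=\tau_1^{-1}(\tau(u,\Gamma_j))$ if $\tau(u,\Gamma_j)\ge\sqrt n$.
\end{definition}

On a general ring, the height that the boundary gradients control is not $\umax$ but the following one.

\begin{definition}[Mountain pass level]
Let
\[
u_*:=\inf_\gamma\,\max_\gamma u,\qquad\qquad \tau_*(u,\Gamma_j):=\frac{\max_{\Gamma_j}|\nabla u|}{\sqrt{2u_*}},
\]
where $\gamma$ ranges over the paths in $\overline\Om$ that join $\Gamma_1$ to $\Gamma_2$.
\end{definition}

Clearly $0<u_*\le\umax$. If $\mathcal H^{n-1}(\MAX(u))>0$, then $u_*=\umax$ and $\tau_*=\tau$, because $\MAX(u)$ separates $\Gamma_1$ from $\Gamma_2$. The separation is proved in \cite{ABBM}, and we recall the reason. Near each of its points, $\MAX(u)$ lies in a connected analytic hypersurface $\{\partial_eu=0\}$, where $\partial^2_{ee}u<0$. By analyticity it either fills this piece of hypersurface or is negligible in it. So $\MAX(u)$ contains a closed hypersurface. By the maximum principle, the region that this hypersurface encloses is not contained in $\Om$, and hence it contains $\Gamma_1$.

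\section{Statement of the main results}

The main comparison theorem of \cite{ABBM} (Theorem 2.2 there, and \cite[Theorem D]{ABM} for $n=2$) assumes that
\[
\text{(a)}\quad\mathcal H^{n-1}(\MAX(u))>0,\qquad\qquad\text{(b)}\quad\tau(u,\Gamma_2)<\sqrt n.
\]
It concludes that $R_2\ge R_1>0$, with $R_1=R_2$ only for the model solutions. Our first result assumes neither (a) nor (b).

\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $u$ solve \eqref{pb} on any ring-shaped domain. Then
\[
\tau_*(u,\Gamma_1)>\sqrt n\qquad\text{and}\qquad\tau_*(u,\Gamma_2)\ge\Theta\big(\tau_*(u,\Gamma_1)\big).
\]
Equality holds in the second inequality if and only if $(\Om,u)$ is a model solution.
\end{theorem}

Under (a) the theorem gives $0<R_1<+\infty$ and $\tau(u,\Gamma_2)\ge\tau_2(R_1)$. If (b) holds as well, this is $R_2\ge R_1$, so the results of \cite{ABM,ABBM} are special cases. In general, Theorem \ref{thm:main} is a sharp upper bound for $u_*$ in terms of the two boundary gradients. For $n=4$ one has $2V_\rho=(r-\rho^2/r)^2$ and $\Theta(a)=a/(a-1)$, and the bound reads
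\[
\frac1{\max_{\Gamma_1}|\nabla u|}+\frac1{\max_{\Gamma_2}|\nabla u|}\le\frac1{\sqrt{2u_*}}.
\]

\begin{obs}
One cannot replace $u_*$ by $\umax$, even under (b). Take $\Om=B_1\setminus\overline{B_\e(p)}$ with $|p|=1-2\e$, and let $u_0=(1-|x|^2)/2$. The maximum principle gives $u_0-3\e\le u\le u_0$, so that $\limsup_{\e\to0}\tau(u,\Gamma_2)\le1$. On the other hand $u\le4\e$ in $B_{2\e}(p)$, so $\tau(u,\Gamma_1)$ stays bounded by the boundary gradient estimate. For small $\e$ these two facts are incompatible with the inequalities of Theorem \ref{thm:main}.
\end{obs}

The authors of \cite{ABBM} expected (b) to follow from (a), and the same question is raised in \cite[Section 1.4]{ABM}. Our second result shows that Theorem \ref{thm:main} is the \emph{only} restriction on the two stresses, even under (a).

\begin{theorem}\label{thm:range}
Let $n\ge3$, $a_1>\sqrt n$ and $a_2\ge\Theta(a_1)$. Then there is a ring-shaped domain, diffeomorphic to a spherical shell, for which $\MAX(u)$ is a closed strictly convex hypersurface and
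\[
\tau(u,\Gamma_1)=a_1,\qquad\tau(u,\Gamma_2)=a_2.
\]
\end{theorem}

Choosing $a_2>a_1$, or $a_2=a_1$, we get the following.

\begin{cor}
Let $n\ge3$. Among the solutions satisfying {\rm (a)}, the stress $\tau(u,\Gamma_2)$ is unbounded. There are such solutions with $R_2<R_1$, and non-radial ones with $R_2=R_1$.
\end{cor}

Thus, once (b) is dropped, the comparison has to be stated in terms of the stresses and not of the radii. For $n=2$ we do not determine the full range, but Remark \ref{rem:thin} shows that (b) can fail there too.

To prove Theorem \ref{thm:main} we start from the pseudo-radial functions of \cite{BM,ABM,ABBM}, each of which is defined only on one side of the ring. We replace them by Lipschitz envelopes defined on all of $\overline\Om$, and combine these with $u$ into a single subharmonic function. The envelopes are studied by doubling the variables, in the spirit of \cite{AX}. The examples of Theorem \ref{thm:range} are obtained by solving a Cauchy problem from the prescribed set $\MAX(u)$, with Garabedian's method of complex characteristics \cite[Chapter 16]{Gar}. It is known from the theory of the Schwarz potential that singularities of the complexified initial surface produce real singularities of the solution; see \cite{Lun,KL}. We bring a weak singularity of this kind close to one boundary component while keeping it away from the other.

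\section{Envelopes of the pseudo-radial functions}

Let $0<M\le u_*$, and let $N_j$ be the connected component of $\{x\in\overline\Om\,|\,u(x)<M\}$ that contains $\Gamma_j$. By the definition of $u_*$, the relatively open sets $N_1$ and $N_2$ are disjoint. If $M<u_*$, their closures are disjoint as well.

\begin{definition}[Pseudo-radial functions and their envelopes]\label{def:env}
Given $\rho_1,\rho_2>0$, define $\Psi_1:\overline{N_1}\to[r_1(\rho_1,M),\rho_1]$ and $\Psi_2:\overline{N_2}\to[\rho_2,r_2(\rho_2,M)]$ by
\[
V_{\rho_j}(\Psi_j)=M-u.
\]
For $z\in\overline\Om$ set
\[
A(z):=\min_{x\in\overline{N_1}}\big(\Psi_1(x)+|z-x|\big),\qquad
B(z):=\max_{y\in\overline{N_2}}\big(\Psi_2(y)-|z-y|\big).
\]
\end{definition}

The functions $A$ and $B$ are $1$-Lipschitz. We have $0<A\le\Psi_1$ on $\overline{N_1}$ and $B\ge\Psi_2$ on $\overline{N_2}$, with equality on $\Gamma_1$ and $\Gamma_2$ respectively. Since $V_\rho''=n-(n-1)V_\rho'/r$, equation \eqref{pb} becomes
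\begin{equation}\label{eq:Psi}
\Delta\Psi_j=\frac{n-1}{\Psi_j}|\nabla\Psi_j|^2+\frac{n}{V_{\rho_j}'(\Psi_j)}\big(1-|\nabla\Psi_j|^2\big)\qquad\text{in }N_j\cap\Om.
\end{equation}
Here $V'_{\rho_1}(\Psi_1)<0$ and $0<V'_{\rho_2}(\Psi_2)<\Psi_2$. On $\Gamma_j$ we have $|\nabla\Psi_j|=|\nabla u|/g_j(\rho_j,M)$.

Let $\nu$ be the unit normal to $\partial\Om$ that points into $\Om$. Since $\overline\Om\setminus\Gamma_j$ lies on one side of $\Gamma_j$, the following holds.
\begin{itemize}
\item[(N)] If $z\in\overline\Om\setminus\Gamma_j$ and $x$ is a point of $\Gamma_j$ nearest to $z$, then $z-x$ is a positive multiple of $\nu(x)$.
\end{itemize}
We first work under the strict assumption
\begin{equation}\label{strict}
M<u_*\ \text{ is a regular value of }u,\qquad|\nabla u|<g_j(\rho_j,M)\ \text{ on }\Gamma_j,\quad j=1,2.
\end{equation}
For a unit vector $e$, we denote by $\Delta_{e^\perp}$ the trace of the Hessian on $e^\perp$.

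\begin{lemma}\label{lem:contact}
Assume \eqref{strict}.
\begin{itemize}
\item[i)] Let $z\in\overline\Om\setminus\Gamma_1$ and let $x$ realize $A(z)$. Then $x\in N_1\cap\Om$ and $|\nabla\Psi_1(x)|\le1$. If $x\ne z$ and $e=(z-x)/|z-x|$, then
\[
\nabla\Psi_1(x)=e,\qquad\Delta_{e^\perp}\Psi_1(x)\le\frac{n-1}{\Psi_1(x)}.
\]
\item[ii)] Let $z\in\overline\Om\setminus\Gamma_2$ and let $y$ realize $B(z)$. Then $y\in N_2\cap\Om$ and $|\nabla\Psi_2(y)|\le1$. If $y\ne z$ and $e=(y-z)/|y-z|$, then
\[
\nabla\Psi_2(y)=e,\qquad\frac{n-1}{\Psi_2(y)}\le\Delta_{e^\perp}\Psi_2(y)\le\frac{n-1}{|y-z|}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $u(x)=M$. Moving from $x$ by a small distance $s$ in the direction $-\nabla u(x)\ne0$, we enter $N_1$. Since $V_{\rho_1}$ vanishes quadratically at $\rho_1$, the function $\Psi_1$ drops by at least $c\sqrt s$, which contradicts minimality. Suppose instead that $x\in\Gamma_1$. Then $x$ is a point of $\Gamma_1$ nearest to $z$. By (N) we can move from $x$ towards $z$ inside $N_1$, and $|\nabla\Psi_1(x)|<1$ again contradicts minimality.

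So $x$ is an interior minimum point of $\Psi_1+|z-\cdot|$, and $|\nabla\Psi_1(x)|\le1$. If $x\ne z$, we get $\nabla\Psi_1(x)=e$ and $\nabla^2\Psi_1(x)(e,e)\ge0$. Then \eqref{eq:Psi} gives $\Delta\Psi_1(x)=(n-1)/\Psi_1(x)$, and i) follows.

The proof of ii) is the same, with $\nabla^2\Psi_2(y)\le\nabla^2|\cdot-z|(y)$. The $(e,e)$ entry of this inequality gives the lower bound, and its trace on $e^\perp$ gives the upper bound.
\end{proof}

\begin{prop}\label{prop:env}
Let $0<M\le u_*$ and $\rho>0$, and suppose that $|\nabla u|\le g_j(\rho,M)$ on $\Gamma_j$ for $j=1,2$. Take $\rho_1=\rho_2=\rho$ in Definition \ref{def:env}. Then:
\begin{itemize}
\item[i)] $G(A)$ is subharmonic in $\Om$;
\item[ii)] $B\ge0$, and $B^2/2+u$ is subharmonic in $\Om$;
\item[iii)] there is a point $y\in\overline{N_2}$ such that $A(y)\le\Psi_2(y)$.
\end{itemize}
\end{prop}

\begin{proof}
We first prove i)--iii) assuming instead \eqref{strict} and $\rho_1\le\rho_2$. We use the barrier criterion \cite{Calabi}: a continuous function is subharmonic if, at every point, it is touched from below by a $C^2$ function whose Laplacian at that point is nonnegative. For $\xi\in\R^n$, we write $\xi'$ for its projection on $e^\perp$.

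\emph{Proof of i).} Let $z\in\Om$ and let $x$ realize $A(z)$. Since $G$ is decreasing and
\[
\Delta G(\varphi)=\varphi^{1-n}\Big(\frac{n-1}{\varphi}|\nabla\varphi|^2-\Delta\varphi\Big),
\]
it is enough to touch $A$ from above at $z$ by a function $\varphi$ with $\Delta\varphi\le(n-1)|\nabla\varphi|^2/\varphi$ at $z$. If $x=z$, then $\varphi=\Psi_1$ works, by \eqref{eq:Psi} and Lemma \ref{lem:contact}. Otherwise put $d=|z-x|$, $r=\Psi_1(x)$, $\la=r/(r+d)$ and
\[
\varphi(z+\xi):=\Psi_1(x+\la\xi')+|de+\xi-\la\xi'|.
\]
Then $\varphi\ge A$ near $z$, and at $z$ we have $\varphi=A=r+d$, $\nabla\varphi=e$ and
\[
\Delta\varphi\le(n-1)\Big(\frac{\la^2}{r}+\frac{(1-\la)^2}{d}\Big)=\frac{n-1}{r+d}.
\]

\emph{Proof of ii).} Let $z\in\Om$, let $y$ realize $B(z)$, and put $d=|y-z|$ and $s=\Psi_2(y)$. Lemma \ref{lem:contact} gives $d\le s$, that is, $B(z)\ge0$. Fix $\e>0$. We touch $B$ from below at $z$ by a function $\varphi$ with $\Delta(\varphi+\e)^2\ge2n$ at $z$. If $y=z$, then $\varphi=\Psi_2$ works. Indeed, \eqref{eq:Psi} and $|\nabla\Psi_2(z)|\le1$ give $\Delta\Psi_2\ge0$ and
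\[
\tfrac12\Delta\Psi_2^2=n|\nabla\Psi_2|^2+\frac{n\Psi_2}{V'_{\rho_2}(\Psi_2)}\big(1-|\nabla\Psi_2|^2\big)\ge n.
\]
Otherwise put $\la=(s+\e)/(s+\e-d)$ and
\[
\varphi(z+\xi):=\Psi_2(y+\la\xi')-|de+\la\xi'-\xi|.
\]
Then $\varphi\le B$ near $z$, and at $z$ we have $\varphi=B=s-d$, $\nabla\varphi=e$ and
\[
\Delta\varphi\ge(n-1)\Big(\frac{\la^2}{s+\e}-\frac{(\la-1)^2}{d}\Big)=\frac{n-1}{\varphi+\e}.
\]
Hence $(B+\e)^2/2+u$ is subharmonic, and we let $\e\to0$.

\emph{Proof of iii).} Let $(x,y)$ maximize $\Psi_2(y)-\Psi_1(x)-|x-y|$ on $\overline{N_1}\times\overline{N_2}$. Then $x$ realizes $A(y)$, $y$ realizes $B(x)$, and $d=|x-y|>0$. Both parts of Lemma \ref{lem:contact} apply, with $e=(y-x)/d$. Put $r=\Psi_1(x)$ and $s=\Psi_2(y)$, so that $r<s$. The function
\[
e^\perp\ni\xi\longmapsto\Psi_2(y+s\xi)-\Psi_1(x+r\xi)-|de+(s-r)\xi|
\]
has a maximum at $0$. Taking its Laplacian we find $0\ge s-r-(s-r)^2/d$. Thus $d\le s-r$, and $A(y)=r+d\le\Psi_2(y)$.

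We now return to the hypotheses of the proposition. Choose $\rho_1^h\uparrow\rho$ and $\rho_2^h\downarrow\rho$ strictly monotonically. Then $g_j(\rho_j^h,M)>g_j(\rho,M)$, so by Sard's theorem we can choose $M^h\uparrow M$ such that \eqref{strict} holds for $\rho_1^h,\rho_2^h,M^h$. The corresponding sets $N_j^h$ increase and exhaust $N_j$, and $\sup_{N_j^h}|\Psi_j^h-\Psi_j|\to0$. The corresponding envelopes therefore converge to $A$ and $B$ pointwise, and also uniformly because they are $1$-Lipschitz. All three statements pass to the limit.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The core of the theorem is the following rigidity statement.

\begin{theorem}\label{thm:rigid}
Let $0<M\le u_*$ and $\rho>0$. If $|\nabla u|\le g_j(\rho,M)$ on $\Gamma_j$ for $j=1,2$, then $(\Om,u)$ is a model solution with parameters $\rho$ and $M$.
\end{theorem}

\begin{proof}
Write $r_j=r_j(\rho,M)$. By Proposition \ref{prop:env}, the function
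\[
\Phi:=\frac{B^2}{2}+\rho^nG(A)+c_\rho+u-M
\]
is continuous on $\overline\Om$ and subharmonic in $\Om$. From \eqref{V} and $M-u=V_\rho(\Psi_j)$ we get
\begin{align}
\Phi&\ge\tfrac12\big(B^2-\Psi_1^2\big)&&\text{on }\overline{N_1},\text{ with equality on }\Gamma_1,\label{Phi1}\\
\Phi&\ge\rho^n\big(G(A)-G(\Psi_2)\big)&&\text{on }\overline{N_2},\text{ with equality on }\Gamma_2.\label{Phi2}
\end{align}
By \eqref{Phi2} and Proposition \ref{prop:env} iii), the maximum of $\Phi$ is nonnegative. It is attained at some $z\in\partial\Om$. We claim that
\begin{equation}\label{hopf}
\Phi(z+s\nu)\ge\Phi(z)+\sigma s+o(s)\qquad\text{as }s\to0^+,
\end{equation}
where $\sigma\ge0$, and $\sigma>0$ if $\Phi(z)>0$.

Suppose that $z\in\Gamma_2$. By the equality in \eqref{Phi2}, $z$ minimizes $A$ on $\Gamma_2$ and $A(z)\le r_2$, with strict inequality if $\Phi(z)>0$. Let $x\in\overline{N_1}$ realize $A(z)$. Then $x\notin\Gamma_2$, and $z$ is a point of $\Gamma_2$ nearest to $x$. By (N) we have $A(z+s\nu)\le A(z)-s$ for small $s$. Moreover $\Psi_2(z+s\nu)\ge r_2-s+o(s)$, because $|\nabla\Psi_2(z)|\le1$. So \eqref{Phi2} gives \eqref{hopf} with $\sigma=\rho^n(A(z)^{1-n}-r_2^{1-n})$.

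Suppose that $z\in\Gamma_1$. Since $B\ge0$, the equality in \eqref{Phi1} shows that $z$ maximizes $B$ on $\Gamma_1$ and $B(z)\ge r_1$, with strict inequality if $\Phi(z)>0$. As before, $B(z+s\nu)\ge B(z)+s$ and $\Psi_1(z+s\nu)\le r_1+s+o(s)$. So \eqref{Phi1} gives \eqref{hopf} with $\sigma=B(z)-r_1$.

Since $z$ is a maximum point, \eqref{hopf} forces $\Phi(z)=0$, and then the Hopf Lemma gives $\Phi\equiv0$. The two subharmonic functions $\rho^nG(A)$ and $B^2/2+u$ thus have constant sum, so both are harmonic. In particular $A$ is real analytic in $\Om$. On the nonempty open set $\Om\setminus\overline{N_1}$ we have $|\nabla A|=1$, because $A$ is $1$-Lipschitz and decreases at unit rate towards any point that realizes it. Hence $|\nabla A|\equiv1$ in $\Om$, and $\Delta A=(n-1)/A$.

The function $\chi=A^2/2$ therefore satisfies $\Delta\chi=n$ and $|\nabla\chi|^2=2\chi$. The Bochner formula gives $|\nabla^2\chi|^2=n=(\Delta\chi)^2/n$, so $\nabla^2\chi$ is the identity and $A=|x-x_0|$ for some $x_0$. Finally, $A=r_1$ on $\Gamma_1$, and $A=r_2$ on $\Gamma_2$ by the equality in \eqref{Phi2}. Thus $\Om=\{r_1<|x-x_0|<r_2\}$.
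\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Place the origin in the region enclosed by $\Gamma_1$, and suppose by contradiction that $\tau_*(u,\Gamma_1)\le\sqrt n$. Take $\rho_1$ so large that $r_1(\rho_1,u_*)>\max_{\overline\Om}|x|$. Since $g_1(\rho_1,u_*)>\sqrt{2nu_*}$, there is a regular value $M<u_*$ such that $|\nabla u|<g_1(\rho_1,M)$ on $\Gamma_1$.

Let $x$ maximize $|x|-\Psi_1(x)$ on $\overline{N_1}$. As in Lemma \ref{lem:contact}, $u(x)\ne M$. If $x\in\Gamma_1$, then $x$ is a point of $\Gamma_1$ farthest from the origin. In that case $\nu(x)=x/|x|$, and $|\nabla\Psi_1(x)|<1$ contradicts maximality. So $x$ is an interior maximum point, $|\nabla\Psi_1(x)|=1$, and \eqref{eq:Psi} gives
\[
\frac{n-1}{\Psi_1(x)}=\Delta\Psi_1(x)\ge\frac{n-1}{|x|}.
\]
This is impossible, since $\Psi_1\ge r_1(\rho_1,M)>r_1(\rho_1,u_*)>|x|$.

Hence $\tau_*(u,\Gamma_1)>\sqrt n$, and there is $\rho$ with $\max_{\Gamma_1}|\nabla u|=g_1(\rho,u_*)$. If $\tau_*(u,\Gamma_2)\le\Theta(\tau_*(u,\Gamma_1))$, then $|\nabla u|\le g_2(\rho,u_*)$ on $\Gamma_2$, and $(\Om,u)$ is a model solution by Theorem \ref{thm:rigid}. For model solutions equality holds by the definition of $\Theta$.
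\end{proof}

\section{Solutions with a prescribed set of maximum points}

Let $\Sigma$ be a closed connected real analytic hypersurface. By the Cauchy--Kovalevskaya Theorem, near $\Sigma$ there is a function $v$ such that $\Delta v=n$, with $v=0$ and $\nabla v=0$ on $\Sigma$. Let $d$ be the signed distance from $\Sigma$, positive outside, and let $\HH$ be the mean curvature, equal to $n-1$ on the unit sphere. The equation gives $\partial_d^2v=n$ and $\partial_d^3v=-n\HH$ on $\Sigma$, so that, as in \cite[Theorem 3.1]{BCM},
\begin{equation}\label{thin}
v=\frac n2d^2-\frac n6\HH d^3+O(d^4),\qquad\frac{|\nabla v|^2}{2v}=n\Big(1-\frac23\HH d+O(d^2)\Big).
\end{equation}

\begin{obs}\label{rem:thin}
For small $M>0$, the function $u=M-v$ solves \eqref{pb} on the thin ring $\{v<M\}$, and $\MAX(u)=\Sigma$. If $\HH<0$ somewhere, \eqref{thin} gives $\tau(u,\Gamma_2)>\sqrt n$. So (b) does not follow from (a) in any dimension $n\ge2$.
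\end{obs}

Theorem \ref{thm:range} requires control of $v$ far from $\Sigma$. From now on $n\ge3$ and $\Sigma$ is a hypersurface of revolution. Write $w=t+i\theta$, let $f$ be holomorphic and $2\pi i$-periodic with $f(\bar w)=\overline{f(w)}$, and put $y=\operatorname{Im}f$. Regarding $(\theta,\omega)\in[0,\pi]\times\Sph^{n-2}$ as polar coordinates on $\Sph^{n-1}$, we obtain a smooth map
\[
X_f(t,\theta,\omega):=\big(\operatorname{Re}f(w),\,y(w)\,\omega\big)\in\R\times\R^{n-1}.
\]
Where $X_f$ is an embedding, the Cauchy problem for $\Sigma=X_f(\{t=0\})$ reads
\begin{equation}\label{cauchy}
v_{tt}+v_{\theta\theta}+(n-2)\frac{y_tv_t+y_\theta v_\theta}{y}=n|f'|^2,\qquad v=v_t=0\ \text{ on }\{t=0\},
\end{equation}
and the Euclidean gradient of $v$ has length $|v_t+iv_\theta|/|f'|$.

For $w=t+i\theta$, let $S_w$ be the segment $[-|t|,|t|]+i\theta$, let $T_t$ be the closed triangle with vertices $(t,t)$, $(t,-t)$, $(-t,t)$, and set
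\[
Y(\alpha,\beta):=\frac{f(\alpha+i\theta)-f(\beta-i\theta)}{2i},\qquad(\alpha,\beta)\in T_t.
\]
We call $w$ \emph{admissible} for $f$ if $f$ is holomorphic near $S_w$ and one of the following holds: either $0<\theta<\pi$ and $Y\ne0$ on $T_t$, or $\theta\in\{0,\pi\}$ and $f'\ne0$ on $S_w$.

\begin{lemma}\label{lem:cauchy}
The admissible points form an open subset of $\R\times\Sph^{n-1}$, on which \eqref{cauchy} has a unique smooth solution. Let $\mathcal K$ be a compact set of admissible points, and let $f_h\to f$ uniformly near $\bigcup_{w\in\mathcal K}S_w$. Then the points of $\mathcal K$ are eventually admissible for $f_h$, and the solutions converge smoothly on $\mathcal K$.
\end{lemma}

\begin{proof}
Let $t_0+i\theta_0$ be admissible, with $0<\theta_0<\pi$. In \eqref{cauchy} replace $\theta$ by $\theta+i\eta$ and $\partial_\theta$ by $-i\partial_\eta$, and put $\alpha=t-\eta$, $\beta=t+\eta$. Then $y$ becomes $Y$. For each $\theta$ near $\theta_0$ we obtain a linear wave equation in $(t,\eta)$, whose coefficients are smooth near the characteristic triangle $T_{t_0}$. Its solution $\mathcal V$ with zero Cauchy data exists on a slightly larger triangle, is smooth in $\theta$, and depends continuously on the coefficients. These are holomorphic in $\theta+i\eta$. So $(\partial_\theta+i\partial_\eta)\mathcal V$ solves the homogeneous equation with zero data, and it vanishes. Therefore $v=\mathcal V|_{\eta=0}$ solves \eqref{cauchy}.

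If $\theta_0=0$ (the case $\theta_0=\pi$ is identical), we use the coordinates $\xi=\theta\omega\in\R^{n-1}$ and write $y=\theta\,\tilde y(t,\theta^2)$. Equation \eqref{cauchy} becomes
\[
v_{tt}+\Delta_\xi v+(n-2)\frac{\langle\nabla\tilde y,\nabla v\rangle}{\tilde y}=nf'(t+i\theta)f'(t-i\theta),
\]
where $\tilde y$ and the right-hand side are analytic in $(t,\theta^2)$. Replace $\xi$ by $\xi+i\eta$, with $\eta\in\R^{n-1}$. At $\xi=0$, the function $\tilde y$ becomes the mean value of $f'$ on $[t-|\eta|,t+|\eta|]$. It is nonzero for $|t|+|\eta|\le|t_0|$, because $f'$ is real and nonzero on $[-|t_0|,|t_0|]$. We can thus repeat the argument with the wave equation in $(t,\eta)$ on this cone.

The same non-vanishing properties show that admissibility is open, both in $w$ and in $f$. Uniqueness holds because \eqref{cauchy} is elliptic with analytic coefficients. In particular, the local solutions are real and agree with each other.
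\end{proof}

Let $0<\theta<\pi$, $t>0$ and $y>0$, and put $m=(n-2)/2$. The wave equation above is
\[
\mathcal V_{\alpha\beta}+m\,\frac{Y_\alpha\mathcal V_\beta+Y_\beta\mathcal V_\alpha}{Y}=nY_\alpha Y_\beta.
\]
Since $Y_{\alpha\beta}=0$, the function $W=Y^m\mathcal V$ solves the Volterra equation
\begin{equation}\label{volterra}
W(\alpha,\beta)=\iint\limits_{\substack{\alpha'\le\alpha,\ \beta'\le\beta\\ \alpha'+\beta'\ge0}}(F+KW),\qquad F:=nY^mY_\alpha Y_\beta,\quad K:=m(m-1)\frac{Y_\alpha Y_\beta}{Y^2}.
\end{equation}
We have $v=y^{-m}W(t,t)$, $v_t+iv_\theta=2\mathcal V_\beta(t,t)$ and $Y_\beta(t,t)=\frac i2\overline{f'(w)}$. Differentiating \eqref{volterra} and integrating $F$ in $\alpha$, we obtain
\begin{equation}\label{gradient}
v_t+iv_\theta=2i\,y^{-m}\,\overline{f'}\,\big(y^{n/2}-Y(-t,t)^{n/2}\big)-im\,\frac{\overline{f'}\,v}{y}+2y^{-m}\int_{-t}^t(KW)(\alpha,t)\,d\alpha.
\end{equation}
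Through $Y(-t,t)$, the gradient at $t+i\theta$ depends directly on the value of $f$ at the mirror point $-t+i\theta$. The construction rests on this fact.

\medskip
\textbf{Backgrounds.} For $k\ge1$ let $b(t)=\cosh t+k\sinh t$ and
\[
f_0(w):=k\cosh w+\sinh w=b'(t)\cos\theta+i\,b(t)\sin\theta.
\]
Fix $T>0$ with $\tanh T<1/k$. On $\{|t|\le T\}$ the map $X_{f_0}$ is an embedding, and the sets $\{t=\text{const}\}$ are confocal spheroids. We use the index $0$ for the quantities associated with $f_0$. Since $2\operatorname{Re}Y_0=(b(\alpha)+b(\beta))\sin\theta$, all points with $|t|\le T$ are admissible.

We call $(k,T,M_0)$ a \emph{background} if $t\,\partial_tv_0>0$ for $0<|t|\le T$ and $v_0>M_0>0$ for $|t|=T$. In this case
\[
\{v_0<M_0\}=\{-\ell_1(\theta)<t<\ell_2(\theta)\}.
\]
For $M$ near $M_0$, we denote by $\tau_j^0(M)$ the NWSS of the solution $M-v_0$ on $\Gamma_j$. \emph{Side $j$} is the region $\{(-1)^jt>0\}$. We say that it is \emph{long} if $\ell_j(\theta_j)>\ell_{3-j}(\theta_j)$ for some $\theta_j\in(0,\pi)$. If both sides are long, then $\theta_1\ne\theta_2$.

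\medskip
\textbf{The perturbation.} Suppose that side $2$ is long. At the point $w_2=\ell_2(\theta_2)+i\theta_2$, define
\[
\Lambda:=-2i\,y_0^{-m}\,\overline{f_0'}\;Y_0(-t,t)^{n/2}\ne0,\qquad\phi:=-\tfrac34\arg\Lambda,
\]
with $\arg\Lambda\in(-\pi,\pi]$. Given a \emph{tip} $\hat w=\ell+i\theta_2$ close to $w_2$, let $w^*=-\ell+i\theta_2$ be its mirror point, and let $c=2iY_0(-\ell,\ell)$, computed at $\theta=\theta_2$. For $\mu>0$ and $\gamma=1/(4n)$ set
\[
q(w):=\big(1-e^{w^*-w}\big)^{-\gamma},\qquad\Xi:=1+\mu e^{i\phi}q,\qquad p:=c\,\big(\Xi^{2/n}-1\big),
\]
with principal branches. Since $|\arg q|<\pi/12$, we have $|\arg(e^{i\phi}q)|\le5\pi/6$, and therefore
\begin{equation}\label{sector}
|\Xi|\ge\tfrac12,\qquad\big|\arg(\Lambda e^{i\phi}q)\big|\le\tfrac\pi3.
\end{equation}
The function $p$ is holomorphic outside the \emph{cuts} $w^*+(-\infty,0]+2\pi i\mathbb Z$. We put $P_2(w):=p(w)+\overline{p(\bar w)}$.

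If side $1$ is long, we define $P_1$ by symmetry. Indeed, replacing $f(w)$ by $-f(-w)$ changes $v(t,\theta)$ into $v(-t,\theta)$, and the only properties of $f_0$ used in the next lemma are $\operatorname{Re}Y_0>0$ and $f_0'\neq0$. We state it for side $2$.

\begin{lemma}\label{lem:tip}
Let $f=f_0+P_2$ or $f=f_0+P_1+P_2$, and fix $L\ge1$. If $\delta$ and $\mu$ are small and $|\hat w-w_2|\le\delta$, then every point of
\[
\mathcal U:=\big\{|\theta-\theta_2|\le\delta,\ \ \ell-L\delta\le t\le\ell+L|\theta-\theta_2|\big\}\setminus\{\hat w\}
\]
is admissible for $f$. On $\mathcal U$ we have $v=v_0+O(\mu)$ and
\begin{equation}\label{tip}
v_t+iv_\theta=\partial_tv_0+i\partial_\theta v_0+\Lambda\mu e^{i\phi}\,q(-t+i\theta)\big(1+O(\delta+\mu)\big)+O(\mu).
\end{equation}
The implied constants depend only on the background and on $L$.
\end{lemma}

\begin{proof}
Let $w\in\mathcal U$. The segment $S_w$ does not meet the cuts, and near it the terms $\overline{p(\bar w)}$ and $P_1$ are holomorphic and $O(\mu)$. For $\alpha\in[-t,t]$, the definition of $\mathcal U$ gives
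\[
t+\alpha\le(1+L)\,|\alpha+i\theta-w^*|.
\]
On $T_t$ put $s=t+\min(\alpha,\beta)$, and note that $\max(\alpha,\beta)\ge0$. By \eqref{sector} we have $|p|\le C\mu|q|$ and $|p'|\le C\mu|q'|$. Hence
\begin{equation}\label{Yest}
|Y-Y_0|\le C\mu s^{-\gamma},\qquad|Y_\alpha Y_\beta-(Y_0)_\alpha(Y_0)_\beta|\le C\mu s^{-1-\gamma}.
\end{equation}

We claim that $|Y|\ge1/C$ on $T_t$. Fix a small $s_0>0$. For $s\ge s_0$ the claim follows from \eqref{Yest}. For $s\le s_0$ we may assume $s=t+\alpha$, since $Y(\beta,\alpha)=\overline{Y(\alpha,\beta)}$. Then $\beta\ge t-s_0$, so
\[
2iY=c\,\Xi(\alpha+i\theta)^{2/n}+O(s_0+\delta+\mu),
\]
and the claim follows from \eqref{sector}. In particular $w$ is admissible.

The same bounds hold for every smaller $\mu$, so the powers of $Y$ are obtained by continuation from $\mu=0$. Since $(m+1)\gamma=1/8$, they yield
\[
|F-F_0|+|K-K_0|\le C\mu s^{-9/8}.
\]
The sections $\{s=\text{const}\}$ of $T_t$ have length $O(s)$, so the right-hand side has integral $O(\mu)$. Gronwall's inequality for \eqref{volterra} then gives $|W-W_0|\le C\mu$ on $T_t$, and $v=v_0+O(\mu)$.

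On the edge $\beta=t$ we insert this bound back into \eqref{volterra} and get $|W-W_0|\le C\mu s^{7/8}$. There we also have $|W_0|\le Cs^2$, and so
\[
|KW-K_0W_0|\le|K-K_0||W|+|K_0||W-W_0|\le C\mu s^{-1/4}.
\]
Thus the integral in \eqref{gradient} changes by $O(\mu)$. So do $y$, $f'$ and $v$ at the point $w$.

It remains to estimate $Y(-t,t)^{n/2}$. With $\Xi=\Xi(-t+i\theta)$ we can write
\[
2iY_0(-t,t)=c\,(1+\zeta_0),\qquad 2iY(-t,t)=c\,(\Xi^{2/n}+\zeta),
\]
where $\zeta_0=O(\delta)$ and $\zeta=\zeta_0+O(\mu)$. On the segment from $1$ to $\Xi$, the derivative of $Z\mapsto(Z^{2/n}+\zeta)^{n/2}$ is $(1+\zeta Z^{-2/n})^{m}=1+O(\delta+\mu)$. Therefore
\[
Y(-t,t)^{n/2}-Y_0(-t,t)^{n/2}=\Big(\frac c{2i}\Big)^{n/2}(\Xi-1)\big(1+O(\delta+\mu)\big)+O(\mu),
\]
and \eqref{tip} follows from \eqref{gradient}.
\end{proof}

\section{Proof of Theorem \ref{thm:range}}

We first show that the stress on a long side can be raised to any value, without affecting the other side.

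\begin{prop}\label{prop:raise}
Fix a background and two numbers $a_1,a_2$. Suppose that each side $j$ is of one of the following types, and that at most one side is of type {\rm II}.
\begin{itemize}
\item[I.] Side $j$ is long and $a_j>\tau_j^0(M_0)$.
\item[II.] $a_j=\tau_j^0(M_0)$, and $\tau_j^0$ is strictly monotone near $M_0$.
\end{itemize}
Then there is a solution to \eqref{pb} with the properties stated in Theorem \ref{thm:range}.
\end{prop}

\begin{proof}
Let $\la=(\la_1,\la_2)\in[-\e,\e]^2$. Put $M=M_0+\la_j$ if side $j$ is of type II, and $M=M_0$ if there is no such side. For each side $j$ of type I, take as tip $\hat w_j$ the point of that side at which $\theta=\theta_j$ and $v_0=M+\la_j$. Let $f$ be the sum of $f_0$ and of the corresponding terms $P_j$.

Fix $L>2$ such that $|\partial_\theta v_0|<L|\partial_tv_0|$ at the points $w_j$. Then choose $\delta$, $\e$ and $\mu$ small, in this order. All the estimates below are uniform in $\la$.

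\emph{Away from the tips.} Remove from $\{v_0\le M_0+2\e\}$ the sets
\[
\big\{|\theta-\theta_j|<\delta,\ (-1)^jt>|\operatorname{Re}\hat w_j|-L\delta\big\},
\]
one for each side of type I, and call $\mathcal K$ what is left. Because these sides are long, the segments $S_w$ with $w\in\mathcal K$ stay at a positive distance from the cuts. By Lemma \ref{lem:cauchy}, $v$ is defined on $\mathcal K$ and converges smoothly to $v_0$ as $\mu\to0$. Since $v_t=0$ and $v_{tt}>0$ at $t=0$, we get $t\,v_t>0$ on $\mathcal K\setminus\{t=0\}$.

For the same reason, the whole set $\{v_0\le M_0+2\e\}$ stays away from the cuts. On it, $X_f$ is therefore an embedding smoothly close to $X_{f_0}$. In particular $X_f(\{t=0\})$ is strictly convex.

\emph{Near a tip.} Say that side $2$ is of type I. On $\mathcal U$, the modulus of $q(-t+i\theta)$ is comparable to $|w-\hat w_2|^{-\gamma}$. By \eqref{sector}, \eqref{tip} and $L>\tan(\pi/3)$, we have
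\begin{equation}\label{mono}
|v_\theta|<Lv_t,\qquad C^{-1}\le\frac{v_t}{1+\mu|w-\hat w_2|^{-\gamma}}\le C\qquad\text{on }\mathcal U.
\end{equation}
Hence $v$ extends H\"older continuously to $\hat w_2$, uniformly in $\la$. The value $v(\hat w_2)=M+\la_2+O(\mu)$ is thus continuous in $\la$. By \eqref{mono}, $v$ increases with $|\theta-\theta_2|$ along the two edges $t=\ell+L|\theta-\theta_2|$ of $\mathcal U$. On the edge $t=\ell-L\delta$ we have $v<M$. So, if $v(\hat w_2)>M$, each line $\{\theta=\text{const}\}$ that crosses $\mathcal U$ meets $\{v=M\}\cap\mathcal U$ exactly once, and transversally.

\emph{The two stresses.} Suppose that side $j$ is of type II, or that it is of type I and $v(\hat w_j)>M$. By the two previous steps, on side $j$ the function $v$ increases with $|t|$ up to the value $M$. It reaches this value on a smooth graph over $\Sph^{n-1}$, which is contained in $\{v_0\le M_0+2\e\}$. Let $\mathcal T_j(\la)$ be the maximum of
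\[
\frac{|v_t+iv_\theta|}{|f'|\sqrt{2M}}
\]
on this graph. In the remaining case $v(\hat w_j)\le M$, set $\mathcal T_j(\la)=+\infty$.

The function $\mathcal T_j:[-\e,\e]^2\to(0,+\infty]$ is continuous. Where it is finite, this follows from Lemma \ref{lem:cauchy}. If $v(\hat w_j)-M\to0^+$, then by \eqref{mono} the point of the graph with $\theta=\theta_j$ tends to $\hat w_j$, and $\mathcal T_j\to+\infty$.

Let side $j$ be of type I. For $\la_j=-\e$ we have $v(\hat w_j)<M$, so $\mathcal T_j=+\infty$. For $\la_j=\e$ the graph stays at distance at least $\e/C$ from the tip. Hence $\mathcal T_j\to\tau_j^0(M)$ as $\mu\to0$, and $\mathcal T_j<a_j$. If side $j$ is of type II, then $\mathcal T_j\to\tau_j^0(M_0+\la_j)$ as $\mu\to0$.

In both cases, $\arctan\mathcal T_j-\arctan a_j$ has opposite signs on the edges $\la_j=\e$ and $\la_j=-\e$. The Poincar\'e--Miranda Theorem \cite{Kulpa} then provides a common zero $\la$ of these two continuous functions. For this $\la$ both graphs exist. Let $\Om$ be the image under $X_f$ of the region between them. Then $u=M-v$ solves \eqref{pb}, $\MAX(u)=X_f(\{t=0\})$ and $\tau(u,\Gamma_j)=a_j$.
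\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
If $a_2=\Theta(a_1)$ we take a model solution, so let $a_2>\Theta(a_1)$. It suffices to find a background to which Proposition \ref{prop:raise} applies.

For $k=1$ we have $f_0=e^w$ and $v_0=V_1(e^t)$. Every $M_0>0$ gives a background if $T$ is large, and the functions $\tau_j^0(M)=\tau_j(1/\sqrt{2M})$ are strictly monotone. Moreover
\[
\partial_tv_0=2e^{(4-n)t/2}\sinh(nt/2).
\]
So side $2$ is long if $n\ge5$, and side $1$ is long if $n=3$.

\textbf{Case $n\ge5$.} Take $k=1$ and $M_0$ such that $\tau_1^0(M_0)=a_1$. Then $\tau_2^0(M_0)=\Theta(a_1)<a_2$. Side $1$ is of type II and side $2$ is of type I.

\textbf{Case $n=4$.} Start from the same choice, and then take $k>1$ close to $1$. By Lemma \ref{lem:cauchy} we still have a background. Near $\Gamma_1$, the quotient $|\nabla v_0|^2/(2v_0|f_0'|^2)$ still has negative $t$-derivative, so $\tau_1^0$ is strictly increasing near $M_0$. After a small change of $M_0$, we have $\tau_1^0(M_0)=a_1$ and $\tau_2^0(M_0)<a_2$.

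We check that side $2$ is long. Here $m=1$ and $K=0$, and for $\theta=\pi/2$ formula \eqref{gradient} becomes $(bv_0)'=2b'(b^2-\cosh^2t)$. Integrating, and using analyticity for $t<0$, we find
\[
v_0\big(t,\tfrac\pi2\big)=2k^2\sinh^2t\;\frac{\cosh t+k'\sinh t}{\cosh t+k\sinh t},\qquad k':=\frac{k^2+2}{3k}<k.
\]
Thus $v_0(t,\pi/2)<2k^2\sinh^2t<v_0(-t,\pi/2)$ for $0<t\le T$, and $\ell_2(\pi/2)>\ell_1(\pi/2)$.

\textbf{Case $n=3$ and $a_2<\sqrt3$.} Take $k=1$ and $M_0$ such that $\tau_2^0(M_0)=a_2$. Since $\Theta$ is decreasing, $\tau_1^0(M_0)=\Theta^{-1}(a_2)<a_1$. Side $1$ is of type I and side $2$ is of type II.

\textbf{Case $n=3$ and $a_2\ge\sqrt3$.} Take $k=2$, $T$ small, and then $M_0$ small. The spheroid $\{t=0\}$ has $\HH>0$, so \eqref{thin} gives $\tau_2^0(M_0)<\sqrt3\le a_2$. It also gives $\tau_1^0(M_0)\to\sqrt3<a_1$ as $M_0\to0$.

Let $\kappa$ be the curvature of the meridian, and evaluate $|f_0'|$ at $t=0$. Then $d=|f_0'|t+\frac12\kappa|f_0'|^2t^2+O(t^3)$, and \eqref{thin} becomes
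\[
v_0=\frac32|f_0'|^2t^2+\frac32|f_0'|^3\Big(\kappa-\frac\HH3\Big)t^3+O(t^4).
\]
On the equator $\kappa=1/4$ and $\HH=5/4$, so $\kappa<\HH/3$ and side $2$ is long. At the poles $\HH=2\kappa$, so $\kappa>\HH/3$ nearby and side $1$ is long. Both sides are of type I, and the proof is complete.
\end{proof}

\end{document}
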